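\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[Th]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\pcl}{\Pi_{\chi,\lambda}}
\DeclareMathOperator{\Imp}{Im}
\DeclareMathOperator{\Rep}{Re}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Szeg\H{o} kernel asymptotics without stationary phase]{Szeg\H{o} kernel asymptotics on Grauert tubes without stationary phase}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be the Toeplitz operator of the Reeb field on the boundary of a Grauert tube. Chang and Rabinowitz obtained scaling asymptotics along the geodesic flow, and sharp $L^p\to L^q$ estimates, for the smoothed spectral projections of $A$. We give a short proof of both results. The kernel of $e^{-itA}$ is written, for all times, as an integral over one frequency variable. Its phase is the complex time of the Reeb flow, and its amplitudes solve ordinary differential equations. The asymptotics then follow from Taylor's formula and the estimates from Young's inequality.
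\end{abstract}

\maketitle
\tableofcontents

\section{Statement of main results}

This article gives a short proof of two theorems of Chang and Rabinowitz \cite[Theorems 1.1 and 1.3]{CR} about smoothed spectral projections on a Grauert tube boundary. One is an asymptotic expansion of the kernel along the geodesic flow (Theorem~\ref{th:scaling}). The other is a sharp $L^p\to L^q$ estimate (Theorem~\ref{th:norm}). Both are read off from a single formula for the wave group (Proposition~\ref{prop:wave}).

Let $M$ be a closed real analytic Riemannian manifold of dimension $m\ge2$, and put $n=m-1$. Let $X=\partial M_\tau=\{\rho=\tau^2\}\subset M_\C$ be the boundary of its Grauert tube of radius $\tau$. The function $\rho$ is real analytic and strictly plurisubharmonic \cite{GS,LS}, and
\[
\alpha=\frac1{i\tau}\,\partial\rho\big|_X
\]
is a contact form. Its Reeb field $\Xi$ is the Hamilton field of $\sqrt\rho$, and $G^t=\exp t\Xi$ is conjugate to the geodesic flow. We give $X$ the Liouville measure $d\mu=\tau^m\alpha\wedge(d\alpha)^n$. Let $\Pi$ be the Szeg\H{o} projector onto the CR functions in $L^2(X)$, and let $A=\Pi\frac1i\Xi\,\Pi$.

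Throughout, $\chi$ is a Schwartz function whose Fourier transform $\hat\chi(t)=\int e^{-irt}\chi(r)\,dr$ has compact support. For $\lambda\ge1$ set
\begin{equation}\label{eq:def}
\pcl=\int_\R\hat\chi(t)\,e^{it\lambda}\,e^{-itA}\Pi\,dt=2\pi\,\chi(\lambda-A)\Pi .
\end{equation}
For even $\chi$ this is the operator of \cite{CR}.

Fix $p\in X$ and $s\in\supp\hat\chi$. Choose Heisenberg coordinates at $p$ and at $G^sp$ whose frames correspond under parallel transport along the orbit. Let $M_s$ be the symplectic matrix of $dG^s$ on $\ker\alpha$ in these coordinates, and let $\hat\Pi_{\mathcal H,M_s}$ be its metaplectic kernel. These notions are defined in Section~\ref{sec:background}.

\begin{Th}[Scaling asymptotics]\label{th:scaling}
Suppose that $s$ is the only $t\in\supp\hat\chi$ with $G^tp=G^sp$. Then for every $N$,
\begin{multline*}
\pcl\Big(G^sp+\Big(\frac\theta\lambda,\frac u{\sqrt\lambda}\Big);\ p+\Big(\frac\varphi\lambda,\frac v{\sqrt\lambda}\Big)\Big)\\
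=\frac{e^{is\lambda}\lambda^{m-1}}{2^n\,n!\,\tau^m}\,
\hat\Pi_{\mathcal H,M_s}\Big(\frac\theta{2\tau},\frac u{\sqrt\tau};\frac\varphi{2\tau},\frac v{\sqrt\tau}\Big)
\Big[\hat\chi(s)+\sum_{j=1}^N\lambda^{-\frac j2}\mathcal P_j+\lambda^{-\frac{N+1}2}R_N\Big].
\end{multline*}
The $\mathcal P_j$ are polynomials in $(\theta,u,\bar u,\varphi,v,\bar v)$. As $\lambda\to\infty$, the remainder $R_N$ and all its derivatives stay bounded on bounded sets of $(\theta,u,\varphi,v)$. If the coordinates depend smoothly on $(p,s)$, so do $\mathcal P_j$ and $R_N$, with locally uniform bounds.
\end{Th}

\begin{Rem}\label{rem:compare}
The hypothesis holds for all $(p,s)$ when $\supp\hat\chi$ lies in an interval shorter than every closed geodesic. This covers the small supports used in \cite[\S2.4]{CR}. For a general $\chi$, a partition of unity in $t$ gives one such expansion for each of the finitely many $t\in\supp\hat\chi$ with $G^tp=G^sp$.

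Our formula adjusts the one printed in \cite{CR} in three ways.
\begin{enumerate}
\item It displays the factor $\hat\chi(s)$, and the factor $\lambda^{m-1}$ in the remainder.
\item It has $G^sp$ in the first argument. Replacing $(p,s)$ by $(G^sp,-s)$ gives the other order, with $e^{-is\lambda}$ and $M_s^{-1}$, as in the computation of \cite[\S3.2]{CR}.
\item It specifies the frames. Any Heisenberg coordinates $(z_0,z)$ at $G^sp$ become parallel after a unitary change $z\mapsto Uz$. The formula therefore holds in them as well, with the extra unimodular factor $(\det U)^{-1/2}$.
\end{enumerate}
\end{Rem}

\begin{Th}[$L^p\to L^q$ estimate]\label{th:norm}
For $1\le p\le q\le\infty$,
\[
\|\pcl\|_{L^p(X)\to L^q(X)}\le C\lambda^{(m-1)(\frac1p-\frac1q)} .
\]
If $\chi>0$, the reverse inequality holds, with another constant, for all large $\lambda$.
\end{Th}

Here $\supp\hat\chi$ need not be small. The condition $p\le q$ is implicit in \cite{CR} and is necessary (Remark~\ref{rem:pq}). We do not treat the results of \cite{CR} on complexified Laplace eigenfunctions.

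\subsection{Comparison to prior results}

\subsubsection{Earlier proofs}
In \cite{CR} the wave group is first replaced by a dynamical Toeplitz operator $\Pi\hat\sigma_t(G^t)^*\Pi$. The existence of $\hat\sigma_t$ and its principal symbol are taken from Zelditch \cite{Ze}, and rest on the calculus of Fourier integral operators with complex phase. Two copies of the Szeg\H{o} parametrix then produce an oscillatory integral in $2m+2$ variables. This is localized, rescaled, and evaluated by stationary phase and Gaussian integration. The norm estimate needs a second pass, out to distance $\lambda^{-1/3}$ from the orbit. Along the same lines, Paoletti \cite{Pa} refined the near-diagonal expansion, and Gallivanone and Paoletti \cite{GP} proved equivariant versions.

The proof below needs no dynamical Toeplitz operators, no composition of Fourier integral operators, and no stationary phase. It quotes three classical facts, listed in Section~\ref{sec:facts}, none of which describes propagation. The rest is an integration by parts, a linear ordinary differential equation, and Taylor's formula.

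\subsubsection{Sources of the method}
The scheme is the WKB method, with Duhamel's formula to control the error. The closest precedent is the work of Charles and Le Floch \cite{CL} on Berezin--Toeplitz propagators on compact K\"ahler manifolds. They too solve transport equations, correct the ansatz by a $\bar\partial$ estimate, and express the leading coefficient as a holomorphic determinant relative to parallel transport. Their setting corresponds to a CR circle action, which $X$ need not have. Complexified Lagrangians are used for such propagators in \cite{DL}.

Lemma~\ref{lem:ibp} is a CR analogue of Tuynman's identity \cite{Tu} and of the negligible amplitudes of Berman, Berndtsson and Sj\"ostrand \cite{BBS}. A phase linear in $t$ is modeled on the phase $d(x,y)-t$ of the wave kernel on $M$ \cite[Chapter~5]{So}. The use of Young's inequality, and of the kernel itself as a test function, follows \cite{SZ,CR}.

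\subsection{Organization of the paper}
Section~\ref{sec:background} fixes notation and states the quoted facts. Section~\ref{sec:scaling} constructs the wave group and proves Theorem~\ref{th:scaling}. Section~\ref{sec:Lp} proves Theorem~\ref{th:norm}.

\section{Background}\label{sec:background}

\subsection{Contact and CR structure}
Write $\ker\alpha\otimes\C=H^{1,0}\oplus H^{0,1}$. A frame $Z_1,\dots,Z_n$ of $H^{1,0}$ is \emph{unitary} if $d\alpha(Z_j,\bar Z_k)=i\delta_{jk}$. It is \emph{parallel} along an orbit of $\Xi$ if $[\Xi,Z_j]\in H^{0,1}$ on that orbit. This is a linear differential equation along the orbit. It preserves unitarity, because $d\alpha$ is invariant under the flow and vanishes on $H^{0,1}\times H^{0,1}$.

\emph{Heisenberg coordinates} at $p\in X$ \cite{FS} are holomorphic coordinates $(z_0,z)\in\C\times\C^n$ centered at $p$ with
\begin{equation}\label{eq:heis}
\rho-\tau^2=-\Imp z_0+|z|^2+O_3 .
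\end{equation}
Here $O_3$ denotes terms of weight at least three, where $z$ has weight one and $z_0$ has weight two. The point of $X$ with $\Rep z_0=\theta$ and $z=u$ is written $p+(\theta,u)$. It has $z_0=\theta+i|u|^2+O_3$. The \emph{frame} of the coordinates is the unitary frame $\sqrt\tau\,\partial/\partial z_j$ at $p$.

Let $\rho(x,\bar y)$ be the polarization of $\rho$, holomorphic in $x$ and antiholomorphic in $y$. Near the diagonal, the complex hypersurface
\[
X_\C=\{(x,y)\in M_\C\times\overline{M_\C}:\rho(x,\bar y)=\tau^2\}
\]
is a complexification of $X$. Thus $\alpha$, $\Xi$, $d\mu$ and real analytic local frames $Z_j,\bar Z_j$ extend holomorphically to $X_\C$, and the flow extends to complex times near the real axis. We keep the same letters for the extensions. The $\bar Z_j$ span the tangent spaces to the fibers of the first projection $\pi\colon X_\C\to M_\C$. The $Z_j$ span the tangent spaces to the fibers $\Sigma_y$ of the second projection, which are the Segre varieties. A holomorphic function on $X_\C$ is called \emph{CR} if the $\bar Z_j$ annihilate it, that is, if it factors locally through $\pi$.

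\subsection{The Szeg\H{o} projector}\label{sec:facts}
We quote the following facts. The Sobolev spaces of $X$ are denoted $W^k$.

\begin{itemize}
\item[(F1)] \emph{Regularity for $\bar\partial_b$} (\cite{Ko}, \cite[Theorem~1.2]{Hs}). We have $1-\Pi=\mathcal N\bar\partial_b$, where $\Pi$ and $\mathcal N$ are bounded on every $W^k$.

\item[(F2)] \emph{Ellipticity of $A$} \cite[\S2]{BG}. On CR functions, $A$ is self-adjoint with discrete spectrum, and $\|f\|_{W^k}\asymp\|(1+|A|)^kf\|_{L^2}$. Hence $e^{-itA}\Pi$ is bounded on every $W^k$, uniformly in $t$.

\item[(F3)] \emph{The singularity of the Szeg\H{o} kernel} \cite{Fe,BS}. The kernel $\Pi(x,y)$ is smooth off the diagonal. Near the diagonal it is the boundary value, from $x\in M_\tau$, of
\[
F_0(x,y)\big(\tau^2-\rho(x,\bar y)\big)^{-m}+F_1(x,y)\log\big(\tau^2-\rho(x,\bar y)\big),
\]
with $F_0,F_1$ smooth up to the boundary. For our measure, $F_0(y,y)=(2\pi)^{-m}$ on $X$.
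\end{itemize}

\subsection{The metaplectic kernel}
In unitary frames at $y$ and $G^ty$, write the action of $dG^t$ on $\ker\alpha\cong\C^n$ as $M_tv=Pv+Q\bar v$, where $P=P_t$ and $Q=Q_t$. Equivalently,
\begin{equation}\label{eq:PQ}
dG^t(Z_l)=\sum_k\big(P_{kl}Z_k+\bar Q_{kl}\bar Z_k\big).
\end{equation}
Since $M_t$ is symplectic, $|Pv|^2-|\bar Qv|^2=|v|^2$ and $P^{\mathsf T}\bar Q$ is symmetric. Therefore
\begin{equation}\label{eq:B}
P\text{ is invertible,}\qquad B:=\bar QP^{-1}\text{ is symmetric,}\qquad\|B\|<1 .
\end{equation}
With a dot denoting the bilinear product, put
\begin{equation}\label{eq:Phi}
\Phi_t(u,\bar v)=\tfrac12\,u\cdot Bu+\bar v\cdot P^{-1}u-\tfrac12\,\bar v\cdot P^{-1}Q\bar v .
\end{equation}
The metaplectic kernel on Bargmann--Fock space \cite[Chapter~4]{Fo}, lifted to the reduced Heisenberg group, is
\begin{equation}\label{eq:meta}
\hat\Pi_{\mathcal H,M_t}(\theta,u;\varphi,v)=\pi^{-n}(\det P_t)^{-1/2}\,e^{\,i(\theta-\varphi)+\Phi_t(u,\bar v)-\frac12|u|^2-\frac12|v|^2}.
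\end{equation}
In parallel frames $P_0$ is the identity, and the square root is continued from $t=0$.

\section{Proof of the scaling asymptotics}\label{sec:scaling}

Fix $T$ with $\supp\hat\chi\subset(-T,T)$. We work near the compact set
\[
\Gamma=\{(t,x,y):|t|\le T,\ y\in X,\ x=G^ty\},
\]
and shrink its neighborhoods finitely many times without comment. Vector fields and operators act in $x$.

\subsection{The phase function}
Flow out the Segre variety of $y$ in complex time:
\[
\Lambda_{t,y}=\{G^{t+\zeta}(w):\ w\in\Sigma_y\text{ near }y,\ \zeta\in\C\text{ near }0\}\subset X_\C .
\]
Its tangent space at $G^ty$ is $\C\Xi\oplus dG^t(H^{1,0}_y)$. This is complementary to $H^{0,1}$, because $P_t$ is invertible. So $\pi\colon\Lambda_{t,y}\to M_\C$ is locally biholomorphic, and \emph{every holomorphic function on $\Lambda_{t,y}$ has a unique CR extension} to a neighborhood of $G^ty$.

Define $\psi(t,\cdot,y)$ to be the CR extension of the function $\zeta$. The inverse function theorem shows that $\psi$, viewed as a function of $x,y\in M_\C$, is holomorphic in $x$ and antiholomorphic in $y$. Since $G^{t+\zeta}$ depends only on $t+\zeta$,
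\begin{equation}\label{eq:linear}
\partial_t\psi=-1 .
\end{equation}
We say that an identity holds \emph{on $\Lambda$} if it holds whenever $x\in\Lambda_{t,y}$.

\begin{Lemma}[Properties of the phase]\label{lem:phase}\leavevmode
\begin{enumerate}
\item[(i)] On $\Lambda$ we have $d_x\psi=\alpha$. In a unitary frame, the functions $\eta_j=Z_j\psi$ satisfy $\eta_j=0$ and $\bar Z_k\eta_j=i\delta_{jk}$ on $\Lambda$.
\item[(ii)] For $x=G^tp+(\theta,u)$ and $y=p+(\varphi,v)$ in Heisenberg coordinates,
\[
i\tau\psi(t,x,y)=\tfrac i2(\theta-\varphi)+\Phi_t(u,\bar v)-\tfrac12|u|^2-\tfrac12|v|^2+O_3 .
\]
\item[(iii)] Write the points of $X$ near $G^ty$ as $x=G^r\big(G^ty+(0,u)\big)$, with $r\in\R$ and $u\in\C^n$. Then $\Imp\psi\ge c|u|^2$ and $|\psi|\ge c(|r|+|u|^2)$ for some $c>0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) Both $d_x\psi$ and $\alpha$ vanish on $H^{0,1}$ and on $dG^{t+\zeta}(T\Sigma_y)$, and both equal $1$ on $\Xi$. These directions span, so the two forms agree and $\eta_j=0$. Since $\psi$ is CR,
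\[
\bar Z_k\eta_j=[\bar Z_k,Z_j]\psi=\alpha([\bar Z_k,Z_j])=d\alpha(Z_j,\bar Z_k)=i\delta_{jk}\quad\text{on }\Lambda.
\]

(ii) On $\Gamma$ we have $\psi=0$ and $d_x\psi=\alpha$. As $G^t$ preserves $\alpha$, also $d_y\psi=-\alpha$ there. A covector of type $(1,0)$ or $(0,1)$ is determined by its restriction to $TX$, so
\begin{equation}\label{eq:gen}
i\tau\,\partial_x\psi=\partial\rho(x),\qquad i\tau\,\bar\partial_y\psi=\bar\partial\rho(y)\qquad\text{on }\Gamma .
\end{equation}
Let $(z_0,u)$ and $(w_0,v)$ be the holomorphic coordinates of $x$ and $y$. By \eqref{eq:heis} and \eqref{eq:gen} at the origin,
\[
i\tau\psi=\tfrac i2(z_0-\bar w_0)+\Phi(u,\bar v)+O_3
\]
for some quadratic form $\Phi$. Now take $y=p+(0,v)$ and $x=G^ty$, so that $u=M_tv+O(|v|^2)$ and $z_0,w_0=O(|v|^2)$. The terms of first order in \eqref{eq:gen} give
\[
\partial_u\Phi=\bar u,\qquad\partial_{\bar v}\Phi=v\qquad\text{whenever }u=Pv+Q\bar v .
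\]
Substitute $v=P^{-1}u-P^{-1}Q\bar v$ and $\bar u=\bar Qv+\bar P\bar v$. The second equation yields the last two terms of \eqref{eq:Phi}, and the first equation yields the first term. Thus $\Phi=\Phi_t$. Finally insert $z_0=\theta+i|u|^2+O_3$ and $w_0=\varphi+i|v|^2+O_3$.

(iii) On the orbit $u=0$ we have $\psi=r$ and $d_x\psi=\alpha$, which annihilates the $u$-directions. Hence $\psi=r+O(|u|^2)$. At $r=0$, part (ii) gives
\[
2\tau\Imp\psi=|u|^2-\Rep(u\cdot Bu)+O(|u|^3).
\]
This quadratic form is positive definite by \eqref{eq:B}, and the Hessian of $\Imp\psi$ in $u$ remains so for small $r$. Both bounds follow.
\end{proof}

\subsection{The wave group}
An \emph{amplitude} is a smooth function $c(t,x,y)$, defined for $|t|\le T$, $y\in X$ and $x\in X_\C$ near $G^ty$, which is holomorphic in $x$. Let $\kappa$ be a cutoff on $[-T,T]\times X\times X$ that equals $1$ near $\Gamma$ and has support close to $\Gamma$. For $k\in\mathbb Z$ put
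\[
I(\sigma^kc)=\int_1^\infty e^{i\sigma\psi}\,\sigma^k\,\kappa c\,d\sigma ,
\]
and extend $I$ by linearity to finite sums. Since $\Imp\psi\ge0$ and $d_x\psi\neq0$, this is a distribution in $x$ depending smoothly on $(t,y)$. It is of class $C^K$ if $k<-K-1$.

By Lemma~\ref{lem:phase}(iii), $\psi\ne0$ off $\Gamma$, so integration by parts in $\sigma$ shows that $I(\sigma^kc)$ is smooth off $\Gamma$. In particular, derivatives falling on $\kappa$ produce smooth kernels. We write $\equiv$ for equality modulo smooth functions of $(t,x,y)$.

The first lemma says that an amplitude which vanishes on $\Lambda$ is of lower order once $\Pi$ is applied. Divergences are taken with respect to $d\mu$.

\begin{Lemma}[Integration by parts]\label{lem:ibp}
An amplitude vanishing on $\Lambda$ can be written as $Z\psi$, where $Z$ is a section of $H^{1,0}$ whose coefficients are amplitudes. For every such $Z$,
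\[
\Pi I(\sigma^k\,Z\psi)\equiv i\,\Pi I(\sigma^{k-1}\dv Z).
\]
The same holds with $t$ fixed.
\end{Lemma}

\begin{proof}
By Lemma~\ref{lem:phase}(i), $(\pi,\eta_1,\dots,\eta_n)$ are holomorphic coordinates near $G^ty$ in which $\Lambda_{t,y}=\{\eta=0\}$. Taylor's formula in $\eta$ writes the amplitude as $\sum b_j\eta_j=Z\psi$, with $Z=\sum b_jZ_j$. This is local in $(t,y)$, and we patch by a partition of unity in those variables.

If $f$ is a smooth CR function then $Z\bar f=0$, so $\int(Zw+w\dv Z)\bar f\,d\mu=0$ for every distribution $w$ supported where $Z$ is defined. In other words, $\Pi(Z+\dv Z)=0$. Apply this to $w=I(\sigma^{k-1})$.
\end{proof}

The amplitude $1-\Xi\psi$ vanishes on $\Lambda$. We can therefore write $1-\Xi\psi=V\psi$ with $V$ a section of $H^{1,0}$. Define
\[
La=(\partial_t+\Xi)a+\dv(aV).
\]

\begin{Lemma}[Transport equation]\label{lem:transport}
If $a$ is a CR amplitude, then
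\begin{equation}\label{eq:transport}
\Pi I(\sigma^ka)\equiv I(\sigma^ka),\qquad(\partial_t+iA)\,\Pi I(\sigma^ka)\equiv\Pi I(\sigma^kLa).
\end{equation}
The field $V$ vanishes on $\Lambda$. If $P_t$ is computed in a parallel unitary frame, then
\begin{equation}\label{eq:div}
\dv V(t,G^ty,y)=\tfrac12\,\tfrac d{dt}\log\det P_t .
\end{equation}
\end{Lemma}

\begin{proof}
Let $w=I(\sigma^ka)$. Since $\psi$ and $a$ are CR, $\bar\partial_bw\equiv0$, so $\Pi w\equiv w$ by (F1). Together with \eqref{eq:linear} this gives
\[
(\partial_t+iA)\Pi w\equiv\Pi(\partial_t+\Xi)w\equiv\Pi I\big(\sigma^k(\partial_t+\Xi)a-i\sigma^{k+1}aV\psi\big).
\]
Lemma~\ref{lem:ibp} with $Z=aV$ now proves \eqref{eq:transport}.

Take a real analytic unitary frame near $G^ty$ that is parallel along the orbit. Write $V=\sum b_jZ_j$ and $[\Xi,\bar Z_l]=\sum_jS_{lj}Z_j$ modulo $H^{0,1}$. Since $\psi$ is CR,
\[
\bar Z_l\Big(\sum_jb_j\eta_j\Big)=\bar Z_l(1-\Xi\psi)=[\Xi,\bar Z_l]\psi=\sum_jS_{lj}\eta_j .
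\]
Restrict this identity to $\Lambda$, first as it stands and then after applying $\bar Z_k$. By Lemma~\ref{lem:phase}(i) we obtain
\[
b_l=0,\qquad\bar Z_kb_l+\bar Z_lb_k=S_{lk}\qquad\text{on }\Lambda .
\]
By \eqref{eq:PQ}, the vectors $Z_j+\sum_kB_{kj}\bar Z_k$ at $G^ty$ are tangent to $\Lambda_{t,y}$, so they annihilate $b_j$. As $B$ is symmetric, at this point
\[
\dv V=\sum_jZ_jb_j=-\sum_{j,k}B_{kj}\,\bar Z_kb_j=-\tfrac12\operatorname{tr}(S^{\mathsf T}B).
\]
On the other hand, the Lie derivative of \eqref{eq:PQ} along $\Xi$ vanishes. The frame is parallel, so the $H^{1,0}$ component of this equation is $\dot P=-S^{\mathsf T}\bar Q$. Hence $\frac d{dt}\log\det P=-\operatorname{tr}(S^{\mathsf T}B)$, which proves \eqref{eq:div}.
\end{proof}

\begin{Prop}[The wave group]\label{prop:wave}
For every $K$ there are CR amplitudes $a_0,\dots,a_{J-1}$ such that
\[
(e^{-itA}\Pi)(x,y)-\int_1^\infty e^{i\sigma\psi}\,\kappa\sum_{j<J}\sigma^{n-j}a_j\,d\sigma\ \in\ C^K([-T,T]\times X\times X),
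\]
and, in parallel frames,
\begin{equation}\label{eq:a0}
a_0(t,G^ty,y)=\frac{(\det P_t)^{-1/2}}{n!\,(2\pi\tau)^m}.
\end{equation}
In particular, the kernel of $e^{-itA}\Pi$ is smooth off $\Gamma$.
\end{Prop}

\begin{proof}
Let $K'$ be large compared with $K$.

\emph{Initial value.} By construction, $\psi(0,x,y)$ vanishes on the hypersurface $\rho(x,\bar y)=\tau^2$. With \eqref{eq:gen}, this shows that $\tau^2-\rho(x,\bar y)$ equals $-i\tau\psi(0,x,y)$ times an analytic function which is $1$ on the diagonal of $X$. For $\Imp\psi>0$ we have
\[
\int_0^\infty e^{i\sigma\psi}\sigma^n\,d\sigma=\frac{n!}{(-i\psi)^{m}},\qquad
\int_1^\infty e^{i\sigma\psi}\,\frac{d\sigma}\sigma=-\log(-i\psi)+\text{an entire function of }\psi.
\]
So (F3) says that
\begin{equation}\label{eq:initial}
\Pi(x,y)\equiv I(\sigma^ng_0+\sigma^{-1}g_1)\big|_{t=0},\qquad g_0(y,y)=\frac1{n!\,(2\pi\tau)^m},
\end{equation}
with $g_0,g_1$ smooth. Replace $g_0,g_1$ by their Taylor polynomials in $x$ at $y$, taken in analytic charts and patched by a partition of unity in $y$. They are then amplitudes. Since $|\psi(0,x,y)|\ge c\,d(x,y)^2$, the error in \eqref{eq:initial} is of class $C^{K'}$ if the degree is high enough.

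\emph{Induction.} Say that a kernel has \emph{order $k$} if it is $\equiv\Pi I(\sum_{l\le k}\sigma^lc_l)$ for finitely many amplitudes $c_l$. Put $w_j=I(\sum_{l<j}\sigma^{n-l}a_l)$. We choose the $a_j$ so that the two errors
\begin{equation}\label{eq:errors}
(\partial_t+iA)\Pi w_j\qquad\text{and}\qquad\Pi\big(I(\sigma^ng_0+\sigma^{-1}g_1)-w_j\big)\big|_{t=0}
\end{equation}
have order $n-j$. This is clear for $j=0$, where $w_0=0$. Assume it for $j$, and let $f$ and $g$ be the coefficients of $\sigma^{n-j}$ in the two errors. Solve
\[
La_j=-f\quad\text{on }\Lambda,\qquad a_j=g\quad\text{on }\Lambda_{0,y}.
\]
This is possible because $\Lambda_{t,y}=G^t\Lambda_{0,y}$ and $V=0$ on $\Lambda$: along each curve $t\mapsto G^tx$ with $x\in\Lambda_{0,y}$, the operator $L$ is just $\frac d{dt}+\dv V$. The solution is holomorphic on $\Lambda_{t,y}$ and smooth in $(t,y)$. Let $a_j$ be its CR extension.

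By \eqref{eq:transport}, the coefficients of $\sigma^{n-j}$ in the errors for $w_{j+1}$ are $f+La_j$ and $g-a_j|_{t=0}$. They vanish on $\Lambda$, so Lemma~\ref{lem:ibp} lowers the order to $n-j-1$. This completes the induction. For $j=0$ we have $f=0$ and $g=g_0$, so \eqref{eq:div} gives \eqref{eq:a0}.

\emph{Remainder.} Take $J>K'+n+1$, and let $E=\Pi w_J-e^{-itA}\Pi$. By \eqref{eq:initial}, \eqref{eq:errors} and $\Pi^2=\Pi$, both $E(0)$ and $R=(\partial_t+iA)E$ are obtained by applying $\Pi$ to kernels of class $C^{K'}$. Duhamel's formula reads
\[
E(t)=e^{-itA}E(0)+\int_0^te^{-i(t-t')A}R(t')\,dt' .
\]
Derivatives in $y$ commute with these operators, and each derivative in $t$ costs one derivative in $x$. So (F1), (F2) and Sobolev embedding give $E\in C^K$ when $K'$ is large. Finally, $\Pi w_J\equiv w_J$ by \eqref{eq:transport}.
\end{proof}

\subsection{Proof of Theorem~\ref{th:scaling}}
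Insert Proposition~\ref{prop:wave} into \eqref{eq:def}. Integration by parts in $t$ shows that a kernel of class $C^{2K}$ contributes $O(\lambda^{-K})$ in $C^K(X\times X)$. As $K$ is arbitrary, the remainder can be ignored.

For $(x,y)$ near $(G^sp,p)$, the hypothesis implies that the wave kernel is smooth for $t\in\supp\hat\chi$ outside a short interval about $s$. We may therefore multiply $\hat\chi$ by a cutoff equal to $1$ near $s$. On its support $\kappa=1$, and $\psi(t,x,y)=\psi(s,x,y)+s-t$ by \eqref{eq:linear}. With $\sigma=\lambda+r$, the contribution of $a_j$ is
\[
e^{is\lambda}\int_{1-\lambda}^\infty e^{i(\lambda+r)\psi(s,x,y)}(\lambda+r)^{n-j}\,\tilde a_j(r,x,y)\,dr,
\]
where
\[
\tilde a_j(r,x,y)=\int e^{ir(s-t)}\,\hat\chi(t)\,a_j(t,x,y)\,dt .
\]
The function $\tilde a_j$ is Schwartz in $r$, smoothly in the other variables, and $\Imp\psi\ge0$. So, up to $O(\lambda^{-\infty})$ with all derivatives, we may insert a factor $\beta(r/\lambda)$, where $\beta\in C_c^\infty(-\frac12,\frac12)$ equals $1$ near $0$.

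Now put $h=\lambda^{-1/2}$, $x=G^sp+(h^2\theta,hu)$ and $y=p+(h^2\varphi,hv)$. By Lemma~\ref{lem:phase}(ii), $\Psi=h^{-2}\psi(s,x,y)$ is smooth up to $h=0$. Its Taylor coefficients in $h$ are polynomials in the real coordinates of $(\theta,u,\varphi,v)$, as are those of $\tilde a_j(r,x,y)$. The contribution of $a_j$ has become
\[
e^{is\lambda}\lambda^{n-j}\int_\R e^{i(1+h^2r)\Psi}\,(1+h^2r)^{n-j}\,\beta(h^2r)\,\tilde a_j(r,x,y)\,dr .
\]
Every derivative of the integrand decays rapidly in $r$, locally uniformly in the parameters. Hence the integral is a smooth function of $(h,\theta,u,\varphi,v,p,s)$ up to $h=0$. Each of its $h$-derivatives at $h=0$ is $e^{i\Psi}|_{h=0}$ times a polynomial.

Taylor's formula in $h$ now gives the expansion, with the stated remainder bounds and smoothness. By Fourier inversion, the leading term is
\[
e^{is\lambda}\lambda^n\cdot2\pi\,\hat\chi(s)\,a_0(s,G^sp,p)\;e^{i\Psi}\big|_{h=0}.
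\]
By \eqref{eq:a0}, Lemma~\ref{lem:phase}(ii) and \eqref{eq:meta}, this is the leading term of the theorem. \qed

\section{Proof of the \texorpdfstring{$L^p$}{Lp} estimates}\label{sec:Lp}

\subsection{Proof of Theorem~\ref{th:norm}: the upper bound}
Insert Proposition~\ref{prop:wave}, with $K=0$, into \eqref{eq:def}. Since $\partial_t(\lambda t+\sigma\psi)=\lambda-\sigma$, integration by parts in $t$ gives
\[
|\pcl(x,y)|\le C+C\int_1^\infty\frac{\sigma^n}{(1+|\sigma-\lambda|)^{n+2}}\int_{-T}^T\mathbf 1_{\supp\kappa}\;e^{-\sigma\Imp\psi}\,dt\,d\sigma .
\]
By Lemma~\ref{lem:phase}(iii), for fixed $(t,y)$ the inner integrand is at most $e^{-c\sigma|u|^2}$, where $u\in\C^n$. Its $L^r$ norm in $x$ is therefore $O(\sigma^{-n/r})$. Minkowski's inequality yields
\begin{equation}\label{eq:Lr}
\sup_y\|\pcl(\cdot,y)\|_{L^r}\le C\lambda^{n(1-\frac1r)}\qquad(1\le r\le\infty).
\end{equation}
The adjoint of $\pcl$ is $\Pi_{\bar\chi,\lambda}$, so the same bound holds in the other variable. Young's inequality for integral operators, with $1-\frac1r=\frac1p-\frac1q$, gives the upper bound.

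\subsection{Proof of Theorem~\ref{th:norm}: sharpness}
Let $\chi>0$. Choose a real Schwartz function $\chi_1\not\equiv0$ with $\hat\chi_1$ supported so near $0$ that Theorem~\ref{th:scaling} applies to $\chi_1^2$ at $s=0$. Fix $y\in X$ and put $f_y=\Pi_{\chi_1,\lambda}(\cdot,y)$. Then
\[
\langle\pcl f_y,f_y\rangle=(2\pi)^2\,\Pi_{\chi\chi_1^2,\lambda}(y,y).
\]
For each $R>0$ there is a constant $C_R$ with
\[
\chi_1(r)^2\le C_R\,\chi(r)\chi_1(r)^2+R^{-2}r^2\chi_1(r)^2\qquad(r\in\R).
\]
The diagonal of the kernel of \eqref{eq:def} is monotone in $\chi$, by the eigenfunction expansion. Apply Theorem~\ref{th:scaling} to $\chi_1^2$, and \eqref{eq:Lr} to $r^2\chi_1^2$. For large $\lambda$ this gives
\[
c\lambda^n\le C_R\,\Pi_{\chi\chi_1^2,\lambda}(y,y)+CR^{-2}\lambda^n .
\]
Fixing $R$ large, we obtain $\langle\pcl f_y,f_y\rangle\ge c'\lambda^n$. Let $q'$ be the exponent dual to $q$. By H\"older's inequality and \eqref{eq:Lr},
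\[
c'\lambda^n\le\|\pcl\|_{L^p\to L^q}\,\|f_y\|_{L^p}\,\|f_y\|_{L^{q'}}\le C\,\|\pcl\|_{L^p\to L^q}\,\lambda^{n(1-\frac1p)+\frac nq}.
\]
This is the reverse inequality. \qed

\begin{Rem}\label{rem:pq}
For $\chi>0$ and $q<p$ the upper bound is false. The functions $f_y$ and $\pcl f_y$ are $O(\lambda^{-\infty})$ away from an orbit segment through $y$, because the wave kernel is smooth off $\Gamma$. Repeat the last argument with a sum of $\ell$ functions $f_y$ whose segments are disjoint. For large $\lambda$ this multiplies the lower bound by a fixed multiple of $\ell^{1/q-1/p}$, and $\ell$ is arbitrary.
\end{Rem}

\end{document}
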